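\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Transversals, infinitesimal subgroups and exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a definably compact group in a saturated o-minimal expansion of a real closed field. Berarducci proved that passing from $G$ to the compact Lie group $G/G^{00}$ preserves exact sequences. The crux is the equality $G^{00}\cap H=H^{00}$ for definable subgroups $H$, which he deduced from the abelian case by covering $H$ with maximal tori. We prove it in one paragraph, for all $H$ at once, by multiplying a generic subset of $H$ with a definable transversal. We then give short proofs of the other results of his paper: $G/G^{00}$ is a quotient of the o-minimal spectrum of $G$, and the two spaces have the same cohomology. The contractibility hypothesis behind the last result is verified directly, without compact domination.
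\end{abstract}

\section{Introduction}

A group $G$ definable in a saturated o-minimal expansion $M$ of a real closed field has an ``infinitesimal subgroup'' $G^{00}$, with quotient a compact Lie group. We are concerned with its behaviour under passage to subgroups. A small example shows both the difficulty and the way around it.

\begin{example}\label{example}
Let $H=\{\pm I\}$, so that $H^{00}=\{I\}$. The proper normal subgroups of $G=SL(2,M)$ are central, so $G^{00}=G$, and the map $H/H^{00}\to G/G^{00}$ is not injective.

For $G=SO(2,M)$ the map is injective, since $G^{00}$ consists of the infinitesimal rotations. The reason can be put as follows. A half-open half circle $D$ contains one point from each coset of $H$. It is a large set, as two of its translates cover $G$, and $-I$ moves it off itself. No infinitesimal rotation can do that to a large set.
\end{example}

The main theorem says that all definably compact groups behave like the circle.

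\begin{theorem}\label{main} (\cite[Thms.~4.4 and 5.2]{B07}) Let $G$ be a definably compact group.
\begin{enumerate}
\item $G^{00}\cap H=H^{00}$ for every definable subgroup $H$ of $G$.
\item Every exact sequence $1\to H\to G\to B\to 1$ of definably compact groups and definable homomorphisms induces an exact sequence of compact Lie groups
\[1\to H/H^{00}\to G/G^{00}\to B/B^{00}\to 1.\]
\end{enumerate}
\end{theorem}

Part 2 is a formal consequence of part 1. Berarducci's proof of part 1 builds on the theory of generic sets of Hrushovski, Peterzil and Pillay \cite{HPP08}, and needs four further steps:
\begin{itemize}
\item[(a)] for abelian definably connected $H$, the characterization of $H^{00}$ by the absence of torsion \cite{BOPP05,PP07,HPP08};
\item[(b)] a proof that $G^{00}\cap H$ is torsion free for such $H$;
\item[(c)] a reduction to definably connected subgroups;
\item[(d)] the theorem that a definably compact, definably connected group is covered by its maximal tori \cite{E05,B05}.
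\end{itemize}
Conversano and Pillay \cite[\S 4]{CP15} later studied exactness for arbitrary definable groups, and showed that part 1 characterizes the definably amenable ones.

Our proof starts from the same theory of generic sets and needs none of (a)--(d). If $X$ is generic in $H$ and $D$ is a definable transversal for $H$ in $G$, then $XD$ is generic in $G$. An element of $H$ which moves $X$ off itself does the same to $XD$, and so cannot lie in $G^{00}$. The product $XD$ is not our invention. It occurs in the proof of \cite[Thm.~8.1]{HPP08} and in step (b), with $X$ chosen to detect torsion, and in step (c) with $X=H^0$ \cite[Lemma 4.3]{B07}. Our observation is that $X$ can be any definable subset of $H$ containing $H^{00}$, and that this gives the whole theorem. The facts about torsion then become corollaries.

The proof occupies sections \ref{sec:quot}--\ref{sec:exact}. Besides the existence of the Lie group $G/G^{00}$, it quotes only definable choice and the existence of finitely satisfiable generics (Theorem \ref{fsg}). No result of \cite{B07} is assumed.

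The rest of the note is independent of Theorem \ref{main} and treats the second half of \cite{B07}, on the o-minimal spectrum $\w G$.

\begin{theorem}\label{second} (\cite{B07,B09}) For definably compact $G$, the natural map $\Psi\colon\w G\to G/G^{00}$ is a closed quotient map. Its fibre $\w{G^{00}}$ is acyclic, and $\Psi$ induces an isomorphism in \v{C}ech cohomology.
\end{theorem}

In \cite{B07} the cohomological assertions depend on a contractibility conjecture. They were proved unconditionally in \cite{B09}, where the conjecture was also shown to follow from compact domination, a theorem of \cite{HP11,HPP11}. In section \ref{sec:contr} we obtain the conjecture from generic sets and cell decomposition alone.

\section{Bounded quotients}\label{sec:quot}

The structure $M$ is saturated, of inaccessible cardinality $\kappa$ greater than that of its language. {\bf Small} and {\bf bounded} mean of cardinality less than $\kappa$. Definable sets may have parameters. A set is {\bf type-definable} if it is the intersection of a small family of definable sets, which we always take to be downward directed. By saturation, a small cover of a definable set by definable sets has a finite subcover.

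If $E$ is a type-definable equivalence relation on a definable set $X$ with boundedly many classes, the closed sets of the {\bf logic topology} on $X/E$ are those with type-definable preimage in $X$. This topology is compact Hausdorff \cite[Lemma 2.5]{P04}.

\begin{theorem} (\cite{BOPP05}) Every definable group $G$ has a smallest type-definable subgroup $G^{00}$ of bounded index. It is normal, and $G/G^{00}$ is a compact Lie group in the logic topology.
\end{theorem}

\begin{lemma}\label{image} If $\varphi\colon G\to B$ is a definable homomorphism, then $\varphi(G^{00})\subset B^{00}$. Equality holds if $\varphi(G)$ has finite index in $B$.
\end{lemma}

\begin{proof}
The subgroup $\varphi^{-1}(B^{00})$ is type-definable of bounded index, so it contains $G^{00}$. If $G^{00}=\bigcap_iX_i$, then $\varphi(G^{00})=\bigcap_i\varphi(X_i)$ by saturation. Thus $\varphi(G^{00})$ is type-definable, and it contains $B^{00}$ as soon as its index is bounded.
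\end{proof}

Hence $\varphi$ induces a homomorphism $G/G^{00}\to B/B^{00}$. It is continuous, because preimages of type-definable sets under $\varphi$ are type-definable.

\section{Generic sets}

From now on $G$ is a {\bf definably compact} group: every definable curve in $G$ has a limit in the group topology. A definable subset of a group is {\bf generic} if the group is a finite union of left translates of it. We quote the following property, known as ``finitely satisfiable generics''.

\begin{theorem}\label{fsg} (\cite[Thm.~8.1]{HPP08}) There are an ultrafilter $p$ on the definable subsets of $G$ and a small set $A\subset G$ such that every left translate of every member of $p$ meets $A$.
\end{theorem}

The reference treats definably connected groups. In general, take $p_0$ and $A_0$ for the identity component $G^0$, and put $p=\{X\mid X\cap G^0\in p_0\}$ and $A=RA_0$, where $R$ is a finite set with $RG^0=G$.

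The next two lemmas come from \cite[Prop.~4.2, Cor.~4.3]{HPP08}; see also \cite[Cor.~3.4]{B07}. We include their proofs.

\begin{lemma}\label{ideal} Every generic set meets $A$. The non-generic definable sets form an ideal, invariant under left translation and inversion.
\end{lemma}

\begin{proof}
Call a definable set large if one of its left translates is in $p$. Large sets meet $A$, and the other definable sets form a left invariant ideal. Generic sets are large, as $p$ is an ultrafilter. If $X$ is large, then $gX$ meets $A$ for all $g$, that is, $G=AX^{-1}$. By saturation $X^{-1}$ is generic. In particular $X^{-1}$ is large, and the same argument shows that $X$ is generic. So ``large'' and ``generic'' are equivalent, and both are preserved by inversion.
\end{proof}

\begin{lemma}\label{meet} If $Y$ is generic and $g\in G^{00}$, then $gY\cap Y\neq\emptyset$. In other words, $G^{00}\subset YY^{-1}$.
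\end{lemma}

\begin{proof}
By Lemma \ref{ideal}, $S=\{g\in G\mid gY\triangle Y\mbox{ is not generic}\}$ is a subgroup. It is type-definable, since for each $k$ it is a first order condition that no $k$ left translates of $gY\triangle Y$ cover $G$. If $gY\cap A=g'Y\cap A$, then $gY\triangle g'Y$ misses $A$, whence $gS=g'S$. So $S$ has index at most $2^{|A|}$, and $G^{00}\subset S$. Finally, if $gY\cap Y=\emptyset$, then $gY\triangle Y$ contains $Y$, and $g\notin S$.
\end{proof}

\section{Exactness}\label{sec:exact}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Lemma \ref{image} gives $H^{00}\subset G^{00}\cap H$. Let $h\in H\setminus H^{00}$. As $hH^{00}\cap H^{00}=\emptyset$, saturation provides a definable $X$ with $H^{00}\subset X\subset H$ and $hX\cap X=\emptyset$. Boundedly many left translates of $X$ cover $H$, so $H=a_1X\cup\dots\cup a_kX$ for some $a_i\in H$. By definable choice \cite[Ch.~6, (1.2)]{vdD98}, some definable $D\subset G$ meets each coset $Hg$ in exactly one point. Multiplication $H\times D\to G$ is then a bijection, so the set $Y=XD$ satisfies
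\[G=a_1Y\cup\dots\cup a_kY\qquad\mbox{and}\qquad hY\cap Y=(hX\cap X)D=\emptyset.\]
By Lemma \ref{meet}, $h\notin G^{00}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Identify $H$ with the kernel of the surjection $\varphi\colon G\to B$. The map $H/H^{00}\to G/G^{00}$ is injective by part 1, and its image is $HG^{00}/G^{00}$. The map $G/G^{00}\to B/B^{00}$ is onto. Its kernel is also $HG^{00}/G^{00}$, because $\varphi^{-1}(B^{00})=\varphi^{-1}(\varphi(G^{00}))=HG^{00}$ by Lemma \ref{image}. Both maps are continuous, hence morphisms of Lie groups.
\end{proof}

\begin{remark}
Neither ingredient gives the theorem by itself. Definable choice is available for $SL(2,M)$ in Example \ref{example}. On the other hand, in the theory of algebraically closed fields of characteristic zero the multiplicative group $G$ has finitely satisfiable generics, yet $G^{00}=G$ contains $\{\pm1\}$.
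\end{remark}

\begin{remark}
The conclusion of Lemma \ref{meet} holds whenever $G^{00}$ fixes an ultrafilter $q$ of definable subsets of $G$. Indeed $aY\in q$ for some $a$, and then $agY=(aga^{-1})aY\in q$ for all $g\in G^{00}$. Such a $q$ exists for definably amenable groups in NIP theories \cite[\S 5]{HP11}. So the same proof gives $G^{00}\cap H=H^{00}$ in that setting, for every definable subgroup with a definable transversal.
\end{remark}

We can now recover the results of \cite[\S 4]{B07} on torsion.

\begin{corollary} $G^{00}$ is torsion free and divisible. No other type-definable subgroup of bounded index is torsion free.
\end{corollary}

\begin{proof}
A finite subgroup $H$ has $H^{00}=\{1\}$, so it meets $G^{00}$ trivially. Thus $G^{00}$ is torsion free.

Given $g\in G$, let $N$ be the centre of the centralizer of $g$. It is a definable abelian group containing $g$. For $n\geq1$, the kernel of $x\mapsto x^n$ on $N$ embeds in $N/N^{00}$, so it is finite by saturation. The image therefore has the dimension of $N$, and so has finite index \cite{P88}. By Lemma \ref{image}, $N^{00}=G^{00}\cap N$ is divisible. Letting $g$ range over $G^{00}$, we see that $G^{00}$ is divisible.

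Let $K\neq G^{00}$ be a type-definable subgroup of bounded index. Then $K/G^{00}$ is a non-trivial compact Lie group, so there are $g\in K\setminus G^{00}$ and $n\geq 1$ with $g^n\in G^{00}$. With $N$ as above, $g^n=a^n$ for some $a\in N^{00}$. Then $ga^{-1}$ is a non-trivial torsion element of $K$.
\end{proof}

\section{Spectral spaces}\label{sec:spec}

Let $X\subset M^n$ be definable, let $E$ be a bounded type-definable equivalence relation on $X$, and let $\pi\colon X\to X/E$ be the projection. Fix a small $M_0\prec M$ containing the parameters of $X$ and $E$ and a point of each class. Preimages of closed sets under $\pi$ are then type-definable over $M_0$ \cite[Remark 2.3]{HPP08}. In particular $\pi(x)$ depends only on the type of $x$ over $M_0$.

For $Y\subset X$ type-definable over $M_0$, write $\w Y$ for the set of types over $M_0$ of points of $Y$. Then $\pi$ induces a surjection $\Psi\colon\w X\to X/E$. The {\bf spectral topology} on $\w X$ is generated by the sets $\w U$ with $U$ open in $X$ and $M_0$-definable. It is coarser than the Stone topology, hence quasi-compact.

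\begin{theorem}\label{quotient} (\cite[\S 6]{B07}) If $\pi$ is continuous, then $\Psi$ is continuous and closed, hence a quotient map.
\end{theorem}

\begin{proof}
Let $O\subset X/E$ be open and let $y\in O$. Choose an open $V\ni y$ with $\overline V\subset O$. By saturation there is an $M_0$-definable set between $\pi^{-1}(\overline V)$ and $\pi^{-1}(O)$. Its interior $U$ contains the open set $\pi^{-1}(V)$, so $\Psi^{-1}(y)\subset\w U\subset\Psi^{-1}(O)$. This proves continuity. A continuous map from a quasi-compact space to a Hausdorff space is closed.
\end{proof}

We may embed $G$ in some $M^n$ so that its group topology is the induced one \cite[Ch.~10, (1.8)]{vdD98}. Type-definable subgroups of bounded index are open \cite[Lemma 3.2]{P04}, so the theorem applies to their coset spaces. From now on $\Psi$ is the map $\w G\to G/G^{00}$, and $M_0$ is chosen as above for the cosets of $G^{00}$.

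\section{Cohomology}

We write $H^q$ for sheaf cohomology with constant coefficients $\Z$; any other coefficient group would do. The space $\w G$ is a normal spectral space \cite{EJP06}, and so are its closed subspaces. We use three standard facts.
\begin{itemize}
\item[(i)] On normal spectral spaces, as on compact Hausdorff ones, $H^q$ agrees naturally with \v{C}ech cohomology \cite[Prop.~5]{CC83}.
\item[(ii)] If $U$ is $M_0$-definable and definably contractible, then $\w U$ is {\bf acyclic}, that is, it has the cohomology of a point \cite{EJP06}.
\item[(iii)] The cohomology of a closed subset of a normal spectral space is the direct limit of that of its open neighbourhoods (\cite[Thm.~3.1]{D85}, \cite{EJP06}).
\end{itemize}

\begin{theorem}\label{cohomology} (\cite[Thm.~8.7, Cor.~8.8]{B07}) Suppose that $G^{00}$ is the intersection of a sequence $U_0\supset U_1\supset\cdots$ of $M_0$-definable, definably contractible open sets. Then $\w{G^{00}}$ is acyclic, and $\Psi^*\colon H^q(G/G^{00})\to H^q(\w G)$ is an isomorphism for all $q$.
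\end{theorem}

\begin{proof}
Let $y=aG^{00}$ with $a\in G(M_0)$. The fibre $\Psi^{-1}(y)=\bigcap_i\w{aU_i}$ has two bases of open neighbourhoods. One consists of the sets $\w{aU_i}$, by compactness of the Stone topology. The other consists of the sets $\Psi^{-1}(O)$ with $O\ni y$ open, because $\Psi$ is closed. Therefore
\[(R^q\Psi_*\Z)_y=\varinjlim_{O\ni y}H^q(\Psi^{-1}(O))=\varinjlim_iH^q(\w{aU_i}).\]
By (ii) the last group is $\Z$ for $q=0$ and vanishes for $q>0$. So $\Z\to\Psi_*\Z$ is an isomorphism and the higher direct images vanish. As in the usual proof of the Vietoris--Begle theorem, the Leray spectral sequence now shows that $\Psi^*$ is an isomorphism. For $a=1$, the same limit is $H^q(\w{G^{00}})$ by (iii).
\end{proof}

\section{Contractibility}\label{sec:contr}

It remains to see that the hypothesis of Theorem \ref{cohomology}, which is Conjecture 8.1 of \cite{B07}, always holds. We first find a product of two generic sets inside any generic set. The method, extracting a homogeneous product from a uniform cell decomposition, is borrowed from work on the strong Erd\H{o}s--Hajnal property \cite{Basu10,CS18}.

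Say that $Z$ {\bf crosses} $\Delta$ if $\Delta$ meets both $Z$ and its complement. The next lemma is a well-known form of cell decomposition (compare \cite{Basu10}).

\begin{lemma}\label{cells} For every definable family $(Z_g)$ of subsets of $M^n$ there is a definable family $(\Delta_d)$ with the following property. For each finite set $F$ of indices, $M^n$ is a finite union of sets $\Delta_d$ which are crossed by no $Z_g$ with $g\in F$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $Z_g\subset M^n\times M$, with fibres $Z_{g,x}\subset M$. By uniform finiteness there are definable functions $f_1,\dots,f_m$ such that the boundary points of $Z_{g,x}$ are among the $f_i(g,x)$. Consider the maps $J$ which send $x$ to a singleton $\{f_i(g,x)\}$, or to an open interval with left end $f_i(g,x)$ or $-\infty$ and right end $f_j(g',x)$ or $+\infty$. They form a definable family. Apply the induction hypothesis to the family of all sets
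\[\{x\mid J(x)\subset Z_{g,x}\}\qquad\mbox{and}\qquad\{x\mid J(x)\cap Z_{g,x}=\emptyset\},\]
obtaining $(\Delta_d)$. We claim that the sets $\Delta_{d,J}=\{(x,t)\mid x\in\Delta_d,\ t\in J(x)\}$ have the required property.

Given $F$, consider only the finitely many $J$ with parameters in $F$. Cover $M^n$ by finitely many $\Delta_d$ crossed by none of the displayed sets, for these $J$ and for $g\in F$. Given $(x,t)$, pick one such $\Delta_d$ containing $x$, and one such $J$ for which $J(x)$ contains $t$ and is crossed by no $Z_{g,x}$ with $g\in F$. For each $g\in F$, one of the two displayed sets contains $x$, and hence contains $\Delta_d$. So $\Delta_{d,J}$ contains $(x,t)$ and is not crossed by $Z_g$.
\end{proof}

The following statement was derived from compact domination in \cite[\S 2]{B09}.

\begin{proposition}\label{coset} Every generic set $X\subset G$ contains a coset of $G^{00}$.
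\end{proposition}

\begin{proof}
Apply Lemma \ref{cells} to the family $(g^{-1}X)_{g\in G}$. Intersect the sets $\Delta_d$ with $G$ and discard the empty ones. Put
\[I_d=\{g\in G\mid g\Delta_d\subset X\},\qquad K_d=\{g\in G\mid g^{-1}X\mbox{ crosses }\Delta_d\}.\]
For any $c\in\Delta_d$, the generic set $Xc^{-1}$ is contained in $I_d\cup K_d$. So by Lemma \ref{ideal}, if $K_d$ misses $A$, then $I_d$ is generic. The conditions ``$K_d$ misses $A$'' and ``$I_d$ is not generic'' are type-definable in $d$. By saturation there is thus a finite $F\subset A$ such that $I_d$ is generic whenever $K_d$ misses $F$.

Finitely many $\Delta_d$ with $K_d\cap F=\emptyset$ cover $G$, and one of them is generic. We have found generic sets $I=I_d$ and $\Delta=\Delta_d$ with $I\Delta\subset X$. Finitely many left translates of $\Delta^{-1}$ cover $G$, so $Y=I\cap b\Delta^{-1}$ is generic for some $b$. Lemma \ref{meet} gives
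\[G^{00}\subset YY^{-1}\subset I\Delta b^{-1}\subset Xb^{-1}.\qedhere\]
\end{proof}

The last step follows \cite[\S 2]{B09}.

\begin{theorem}\label{contractible} $G^{00}$ is the intersection of a decreasing sequence of $M_0$-definable, definably contractible open sets.
\end{theorem}

\begin{proof}
The identity of the Lie group $G/G^{00}$ is a countable intersection of open sets. By saturation, $G^{00}$ is therefore a countable intersection of $M_0$-definable sets. So it suffices to find, inside any $M_0$-definable $X\supset G^{00}$, an $M_0$-definable, definably contractible open set containing $G^{00}$.

By saturation there is an $M_0$-definable $Y\supset G^{00}$ with $Y^{-1}Y\subset X$, and $Y$ is generic. Let $k=\dim G$ and take a finite $M_0$-definable atlas of $G$ \cite{P88}. Write $Y$ as a finite union of $M_0$-definable sets, each of which is a cell of $M^k$ in some chart. One of these, say $C$, is generic, and so has dimension $k$. Hence $C$ is open in $G$ and definably homeomorphic to $M^k$. By Proposition \ref{coset} it contains a coset $aG^{00}$, where we may take $a\in G(M_0)$. Since $a\in C\subset Y$, we have $G^{00}\subset a^{-1}C\subset X$, and $a^{-1}C$ is the set we wanted.
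\end{proof}

Theorem \ref{second} follows from Theorems \ref{quotient}, \ref{cohomology} and \ref{contractible}, together with (i).

\begin{thebibliography}{99}

\bibitem{Basu10} S. Basu, Combinatorial complexity in o-minimal geometry, Proc. London Math. Soc. 100 (2010), 405--428.

\bibitem{B05} A. Berarducci, Zero-groups and maximal tori, arXiv:math/0511162.

\bibitem{B07} A. Berarducci, O-minimal spectra, infinitesimal subgroups and cohomology, J. Symbolic Logic 72 (2007), 1177--1193. Numbering as in arXiv:math/0604186.

\bibitem{B09} A. Berarducci, Cohomology of groups in o-minimal structures: acyclicity of the infinitesimal subgroup, J. Symbolic Logic 74 (2009), 891--900; arXiv:0711.2502.

\bibitem{BOPP05} A. Berarducci, M. Otero, Y. Peterzil, A. Pillay, A descending chain condition for groups definable in o-minimal structures, Ann. Pure Appl. Logic 134 (2005), 303--313.

\bibitem{CC83} M. Carral, M. Coste, Normal spectral spaces and their dimensions, J. Pure Appl. Algebra 30 (1983), 227--235.

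\bibitem{CS18} A. Chernikov, S. Starchenko, Regularity lemma for distal structures, J. Eur. Math. Soc. 20 (2018), 2437--2466.

\bibitem{CP15} A. Conversano, A. Pillay, Connected components of definable groups, and o-minimality II, Ann. Pure Appl. Logic 166 (2015), 836--849; arXiv:1106.3442.

\bibitem{D85} H. Delfs, The homotopy axiom in semialgebraic cohomology, J. Reine Angew. Math. 355 (1985), 108--128.

\bibitem{vdD98} L. van den Dries, Tame topology and o-minimal structures, Cambridge University Press, 1998.

\bibitem{E05} M. Edmundo, A remark on divisibility of definable groups, Math. Logic Quart. 51 (2005), 639--641.

\bibitem{EJP06} M. Edmundo, G. Jones, N. Peatfield, Sheaf cohomology in o-minimal structures, J. Math. Logic 6 (2006), 163--179.

\bibitem{HPP08} E. Hrushovski, Y. Peterzil, A. Pillay, Groups, measures, and the NIP, J. Amer. Math. Soc. 21 (2008), 563--596; arXiv:math/0607442.

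\bibitem{HPP11} E. Hrushovski, Y. Peterzil, A. Pillay, On central extensions and definably compact groups in o-minimal structures, J. Algebra 327 (2011), 71--106.

\bibitem{HP11} E. Hrushovski, A. Pillay, On NIP and invariant measures, J. Eur. Math. Soc. 13 (2011), 1005--1061.

\bibitem{PP07} Y. Peterzil, A. Pillay, Generic sets in definably compact groups, Fund. Math. 193 (2007), 153--170.

\bibitem{P88} A. Pillay, On groups and fields definable in o-minimal structures, J. Pure Appl. Algebra 53 (1988), 239--255.

\bibitem{P04} A. Pillay, Type-definability, compact Lie groups, and o-minimality, J. Math. Logic 4 (2004), 147--162.

\end{thebibliography}

\end{document}
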